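# Topology decides the spectral gap of the stochastic heat equation for infinite strings in a manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu, Zhu and Zhu constructed the stochastic heat equation on the half-line and on the line with values in a Riemannian manifold $M$. They proved exponential ergodicity under positivity assumptions on the Ricci curvature. We show that, for compact $M$ with an arbitrary metric, exponential ergodicity holds if and only if $\pi_1(M)$ is finite. For every complete and stochastically complete $M$ we identify all invariant functions of the dynamics, and we show that the solution is jointly continuous in space and time. We also show that the logarithmic Sobolev inequality, unlike the spectral gap, depends on the metric.

## 1. Introduction

### 1.1 Setting

Let $M$ be a connected, complete and stochastically complete Riemannian manifold of dimension $n$, with universal cover $\tilde M$. We write $P_t=e^{t\Delta/2}$ on whichever manifold is in use. Let $\mu^x$ be the law of Brownian motion from $x$. Let $\mu^x_{\mathbb R}$ be the law of the two-sided path made of two independent Brownian motions from $x$.

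Fix $o\in M$ and a probability measure $\nu=\varrho\,dx$ with $\varrho$ bounded, continuous and positive. As in [1], we consider the half-line (H), the pinned line (P) and the free line (F).

| Case | $I$ | $\mu$ | $Q$ | $Z_t$ |
|---|---|---|---|---|
| (H) | $[0,\infty)$ | $\mu^o$ | $\tilde M$ | $\tilde\gamma_t$ |
| (P) | $\mathbb R$ | $\mu^o_{\mathbb R}$ | $\tilde M\times\tilde M$ | $(\tilde\gamma_{-t},\tilde\gamma_t)$ |
| (F) | $\mathbb R$ | $\int\mu^x_{\mathbb R}\,\nu(dx)$ | $(\tilde M\times\tilde M)/\pi_1(M)$ | $[\tilde\gamma_{-t},\tilde\gamma_t]$ |

Here $\tilde\gamma$ is a lift of $\gamma$, passing through a fixed lift of $o$ at time $0$ in (H) and (P). In (F) the group acts diagonally.

Let $W$ be the space of continuous paths $I\to M$, with $\gamma_0=o$ in (H) and (P), under locally uniform convergence. Put $I_T=I\cap[-T,T]$. Let $W_T$ be the space of restrictions to $I_T$, and let $\mathcal F_T$ be the $\sigma$-field they generate. The point $Z_T$ records the endpoints and the homotopy class of $\gamma|_{I_T}$. The process $Z$ is an $(\mathcal F_t)$-Brownian motion on the connected, stochastically complete manifold $Q$.

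Let $\mathcal C_0$ consist of the functions
$$F(\gamma)=f\Big(\int_{J_1}g_1(s,\gamma_s)\,ds,\dots,\int_{J_m}g_m(s,\gamma_s)\,ds\Big),$$
where $f\in C_b^1$, the $J_i\subset I$ are bounded intervals, and the $g_i$ and their spatial gradients are bounded and continuous. Set
$$DF(s)=\sum_i\partial_if\;1_{J_i}(s)\,\nabla g_i(s,\gamma_s),\qquad \|DF\|^2=\int_I|DF(s)|^2ds,\qquad \mathcal E(F)=\tfrac12\,\mathbb E\|DF\|^2 .$$

By [1, §§2–3], this form is closable in $L^2(\mu)$. Its closure $(\mathcal E,\mathcal D)$ is a quasi-regular Dirichlet form on the completion $\mathbf E$ of $W$ in a weighted $L^1$-distance. (In case (F) the core used in [1] is slightly different. It has the same closure, by truncation and mollification.) The associated conservative diffusion $X$ on $\mathbf E$ is the stochastic heat equation of [1], and we call it *the string*. Its semigroup is denoted $\mathsf T_t$.

The string is *ergodic* if $\mathcal E(F)=0$ only for constant $F$. It has a *spectral gap* if
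$$\operatorname{Var}_\mu F\le C\,\mathcal E(F)\qquad\text{for all }F\in\mathcal D. \tag{1}$$
This is equivalent to exponential convergence of $\mathsf T_t$ in $L^2(\mu)$.

### 1.2 Previously known results

The following is proved in [1, §4] for (H), with versions of the first three items for the line.

- If $\operatorname{Ric}\ge K>0$, then a logarithmic Sobolev inequality holds, and hence so does (1).
- If $M$ is compact, $K(x)$ is the least eigenvalue of $\operatorname{Ric}_x$, and $\sup_x\mathbb E_x\exp(-\int_0^sK(\gamma_r)dr)$ decays exponentially in $s$, then (1) holds.
- If $M$ carries a nonconstant bounded harmonic function, then the string is not ergodic.
- For $M=\mathbb R^n$ the string is ergodic and (1) fails.

These results build on work of Aida [8] and Wang [9] on the Ornstein–Uhlenbeck form. I know of no later improvement of these criteria.

For strings of finite length, such inequalities hold under a lower Ricci bound [2, 3, 4]. The constants obtained there diverge with the length unless the bound is positive. For lattice $O(N)$ chains, the effect of topology on the low-temperature relaxation time is studied in [5].

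### 1.3 New results

The theorems hold in each of the cases (H), (P) and (F).

**Theorem A (spectral gap).**

(a) If $M$ is compact and $\pi_1(M)$ is finite, then (1) holds.

(b) If (1) holds, then $M$ has finite volume and $\pi_1(M)$ is finite.

In particular, for compact $M$ the string has a spectral gap if and only if $\pi_1(M)$ is finite.

Part (a) covers Ricci-flat K3 surfaces, and the metrics of negative Ricci curvature that exist on every $S^n$ with $n\ge3$ [10]. The curvature criteria above fail for both. In case (H), part (a) also bounds the gap of the finite string on $[0,L]$ from below, uniformly in $L$.

**Theorem B (invariant functions).** Let $\mathcal T=\bigcap_T\sigma(Z_t:t\ge T)$. Then
$$\{F\in\mathcal D:\mathcal E(F)=0\}=L^2(\mathcal T,\mu).$$
Hence $\mathsf T_tF\to\mathbb E[F\mid\mathcal T]$ in $L^2$ for every $F\in L^2(\mu)$. Moreover:

1. The string is ergodic if and only if every bounded solution of $\partial_tu+\frac12\Delta u=0$ on $(0,\infty)\times Q$ is constant.
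2. In case (H), if $\operatorname{Ric}$ is bounded below, the string is ergodic if and only if every bounded harmonic function on $\tilde M$ is constant.
3. In case (F), the string is ergodic for every compact $M$.

For example, a compact hyperbolic manifold has no nonconstant harmonic function, yet its half-line string is not ergodic. Its free string on the line is ergodic and has no spectral gap.

**Theorem C (continuity).** For quasi-every initial point, almost surely, $X_t\in W$ for all $t\ge0$ and $(t,s)\mapsto X_t(s)$ is continuous.

**Theorem D (logarithmic Sobolev inequality).** Let $M$ be compact with $n\ge2$. Suppose that $M$ contains an open set isometric to the product of a circle and a Euclidean $(n-1)$-ball. Then there is no $C$ such that $\operatorname{Ent}_\mu(F^2)\le C\mathcal E(F)$ for all $F\in\mathcal D$.

Every compact manifold of dimension at least two has such a metric. A smoothly capped cylinder is an example on $S^2$ with nonnegative curvature. So Theorem A(a) cannot be upgraded to a logarithmic Sobolev inequality.

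Our constant in (1) is not explicit. Theorem A leaves open the noncompact manifolds with finite volume and finite fundamental group. We do not treat infinite measures $\nu$.

**Method.** A natural approach to Theorem A is to cut the string into Brownian bridges and use a Poincaré inequality on each. However, Eberle [7] showed that the Ornstein–Uhlenbeck Poincaré inequality for bridges fails on some compact simply connected manifolds. We therefore use only a qualitative statement about bridges, Proposition 4. We apply it to a single random variable, the Bismut weight, and absorb the resulting error in the Clark–Ocone formula.

## 2. Cut-off functions and the domain

The homotopy class of a path is not continuous on $\mathbf E$. We must therefore prove that functions of the lifted path belong to $\mathcal D$.

Embed $M$ isometrically as a closed submanifold of some $\mathbb R^d$, which is possible for every complete manifold [11]. Let $\mathcal C_T$ consist of the functions $\Phi(\gamma|_{I_T})$, where $\Phi$ is bounded and $C^1$ on $L^2(I_T;\mathbb R^d)$ with bounded gradient. Then $\mathcal C_T\subset\mathcal D$, and $D$ is the tangential part of $\nabla\Phi$. To see this, compose $\Phi$ with projections onto step functions, truncate the coordinate functions, and use dominated convergence.

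Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In this section $T$ is a positive integer.

**Lemma 1.** There are $\kappa_m\in\mathcal D$ with $0\le\kappa_m\le1$, and compact sets $K_m\subset W_T$, such that $\kappa_m\to1$ in $\mathcal D$ and both $\kappa_m$ and $D\kappa_m$ vanish unless $\gamma|_{I_T}\in K_m$.

*Proof.* Put
$$\Lambda=\int_{I_{T+1}}(1+|\gamma_s|^2)^{1/2}ds,\qquad \eta_r=\chi(\Lambda/r),\qquad A=\{\Lambda\le2r\}.$$
Since $\|D\eta_r\|\le C/r$, we have $\eta_r\to1$ in $\mathcal D$. Fix $r$. We claim that
$$\|1_A(\gamma_t-\gamma_s)\|_{L^{14}(\mu)}\le C|t-s|^{3/7},\qquad s,t\in I_T. \tag{2}$$

The set $K=\{x\in M:|x|\le4r\}$ is compact, and $1_A\le2\int_T^{T+1}1_K(\gamma_u)\,du$. Davies' estimate [12] states that $\|e^{-\lambda f}P_te^{\lambda f}\|_{L^2\to L^2}\le e^{\lambda^2t/2}$ for bounded $1$-Lipschitz $f$. If $q_s$ is the density of $\gamma_s$, then for $0<s<t\le u$,
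$$\mathbb E\big[e^{\lambda(f(\gamma_t)-f(\gamma_s))}1_K(\gamma_u)\big]=\big\langle q_s,\,e^{-\lambda f}P_{t-s}e^{\lambda f}P_{u-t}1_K\big\rangle\le\|q_s\|_2\operatorname{vol}(K)^{1/2}e^{\lambda^2(t-s)/2}.$$
In (H) and (P), $\|q_s\|_2^2=p_{2s}(o,o)\le Cs^{-n/2}$ for $s\le T$, where $p$ is the heat kernel. In (F), $\|q_s\|_2\le\|\varrho\|_2$.

Take $\lambda=\pm(t-s)^{-1/2}$, and let $f$ run through truncations of the coordinate functions. For an exponent $k\ge\max(14,7n/2)$ this gives
$$\|1_A(\gamma_t-\gamma_s)\|_{L^k}\le Cs^{-1/14}(t-s)^{1/2},\qquad 0<s<t\le T.$$
This proves (2) when $0<s<t\le2s$. For general $0\le s<t$, split $[s,t]$ at $t/2,t/4,\dots$ and sum. Negative times follow by symmetry and the triangle inequality.

Let $\gamma_J\in\mathbb R^d$ be the average of $\gamma$ over $J$, and define
$$\Psi=\sum_{j\ge0}2^j\sum_{J,J'}|\gamma_J-\gamma_{J'}|^8, \tag{3}$$
where $J,J'$ run over adjacent dyadic intervals of length $2^{-j}$ in $I_T$. Dyadic chaining gives
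$$|\gamma_t-\gamma_s|\le C_T\Psi^{1/8}|t-s|^{1/8}. \tag{4}$$
By (2), $\Psi<\infty$ almost surely on $A$.

The gradient of $|\gamma_J-\gamma_{J'}|^8$ has norm at most $C2^{j/2}|\gamma_J-\gamma_{J'}|^7$. Let $S$ be the sum of the norms of the gradients of all terms in (3). By (2),
$$\|1_AS\|_2\le C\sum_j2^j\,2^j\,2^{j/2}\,2^{-3j}<\infty .$$
Approximate $\Psi$ by its partial sums. Dominated convergence shows that $\kappa=\eta_r\chi(\Psi/R)$ lies in $\mathcal D$, and that $\kappa\to\eta_r$ in $\mathcal D$ as $R\to\infty$.

Both $\kappa$ and $D\kappa$ vanish off $A\cap\{\Psi\le2R\}$. By (4) and the Arzelà–Ascoli theorem, the restrictions of these paths form a relatively compact subset of $W_T$. A diagonal choice of $r$ and $R$ completes the proof. ∎

**Proof of Theorem C.** Write $\mathcal E_1=\mathcal E+\|\cdot\|_2^2$, and let $\varepsilon>0$. For each integer $T$, take $\kappa^T$ and $K^T$ from Lemma 1 with $\mathcal E_1(1-\kappa^T)^{1/2}\le\varepsilon2^{-T}$. The set
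$$K=\{\gamma\in W:\gamma|_{I_T}\in K^T\text{ for all }T\}$$
is compact in $W$, and hence in $\mathbf E$. The function $\sum_T(1-\kappa^T)$ is at least $1$ almost everywhere on $\mathbf E\setminus K$. Thus $\operatorname{Cap}(\mathbf E\setminus K)\le\varepsilon^2$.

So there is an $\mathcal E$-nest of compact subsets of $W$. For quasi-every initial point, the exit times from the members of a nest tend almost surely to the lifetime [13, III.2.11 and IV.5.30]. Here the lifetime is infinite. The topologies of $W$ and $\mathbf E$ agree on compact subsets of $W$, so $X$ is continuous in $W$. ∎

**Lemma 2.** Let $A\subset W_T$ be closed. Let $\psi\in\mathcal D$ be bounded, with $\psi$ and $D\psi$ vanishing off $A$. Let $F$ agree, near each point of $A$, with some element of $\mathcal C_T$; this defines $DF$ on $A$. If $\psi F$, $\psi DF$ and $FD\psi$ are square integrable, then $\psi F\in\mathcal D$ and $D(\psi F)=\psi DF+FD\psi$.

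*Proof.* By smooth truncation we may assume that $F$ is bounded. Cover $K_m\cap A$ by finitely many open sets $U_i$ on which $F=F_i\in\mathcal C_T$.

The algebra $\mathcal C_T$ separates points and is stable under smooth composition. The Stone–Weierstrass theorem therefore gives $\alpha_i\in\mathcal C_T$ such that, on a neighbourhood of $K_m\cap A$, we have $\sum\alpha_i=1$ and $\alpha_i=0$ off $U_i$. Then $\kappa_m\psi F=\kappa_m\psi\sum\alpha_iF_i$ lies in $\mathcal D$, with gradient given by the product rule. Let $m\to\infty$. ∎

**Lemma 3.** Let $0<a<b$, and let $u$ be a bounded smooth solution of $\partial_tu+\frac12\Delta u=0$ on $[a,b]\times Q$. Put $N_t=u(t,Z_t)$ and $F=\frac1{b-a}\int_a^bN_t\,dt$. Then $F\in\mathcal D$ and
$$\mathcal E(F)=\frac{\mathbb E(N_b-N_a)^2}{2(b-a)^2}.$$

*Proof.* Fix $T\ge b$ and $\gamma^0\in W_T$. The manifold $Q$ covers $M$ or $M\times M$. Use the local inverse of this covering near $Z_t(\gamma^0)$, the nearest-point projection onto $M$, and a cut-off. For $\gamma$ uniformly close to $\gamma^0$, this writes $u(t,Z_t)$ as $g(t,\gamma_t)$ or as $g(t,\gamma_{-t},\gamma_t)$. Here $g$ and its gradient in the Euclidean variables are continuous and compactly supported.

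So $F$ agrees locally with elements of $\mathcal C_T$, and
$$\|DF\|^2=(b-a)^{-2}\int_a^b|\nabla u|^2(t,Z_t)\,dt.$$
The integral is the quadratic variation over $[a,b]$ of the bounded martingale $N$. Apply Lemma 2 with $\psi=1$. ∎

For harmonic functions on $M$ itself, these test functions appear in [1], following [8].

## 3. Functions that are rigid under deformations

Fix $x\in M$ and $T>0$. Let $\mathcal P=\{\gamma\in C([0,T];M):\gamma_0=x\}$, with the measure $\mu^x$.

A *deformation* is a curve $(\gamma^\tau)_{\tau\in[0,1]}$ in $\mathcal P$ such that $\gamma^\tau_s$ and $\partial_\tau\gamma^\tau_s$ are continuous in $(\tau,s)$, and $\gamma^\tau_T$ does not depend on $\tau$. Call a Borel function $f:\mathcal P\to[-\infty,\infty]$ *rigid* if there is a $\mu^x$-integrable Borel function $G:\mathcal P\to[0,\infty]$ such that
$$f(\gamma^0)=f(\gamma^1)\quad\text{for every deformation with }\int_0^1G(\gamma^\tau)\,d\tau<\infty .$$
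This way of discarding exceptional curves goes back to Fuglede.

**Proposition 4.** A rigid function is $\mu^x$-almost surely a function of $\tilde\gamma_T$.

This is an analogue of the irreducibility theorems of Gross and Aida for the Ornstein–Uhlenbeck form on loop spaces over compact manifolds; see [6]. The proof below does not use those theorems and does not need compactness. It joins two independent paths by the Gaussian rotation familiar from the Maurey–Pisier inequality, and then corrects the endpoint.

Call $U\subset M$ a *cell* if it corresponds to the unit ball $B_1$ in a chart onto $B_{11}\subset\mathbb R^n$. Write $\gamma\subset U$ if the whole path lies in $U$.

**Lemma 5.** Let $f$ be rigid, and let $U$ be a cell containing $x$. On $\{\gamma\subset U\}$, $f$ is almost surely a function of $\gamma_T$.

*Proof.* We may assume that $f$ is bounded. Work in the chart.

Choose $\sigma$ and $b$ on $\mathbb R^n$, bounded with all their derivatives and with $\sigma^{-1}$ bounded, so that $dY=\sigma(Y)dw+b(Y)ds$ has generator $\frac12\Delta$ on $B_{10}$. Let $V$ be smooth, convex and radial, vanishing exactly on $\bar B_1$, with all derivatives of positive order bounded.

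Let $w,w'$ be independent Brownian motions in $\mathbb R^n$, and put $w^\tau=\cos(\pi\tau/2)\,w+\sin(\pi\tau/2)\,w'$. For $k\ge1$, $0<\varepsilon<\min(1,T)$ and $\xi\in\mathbb R^n$, let $Y^{\tau,\xi}$ solve
$$dY=\sigma(Y)\,dw^\tau+(b-k\nabla V)(Y)\,ds+\varepsilon^{-1}\xi\,1_{[T-\varepsilon,T]}(s)\,ds,\qquad Y_0=x .$$
We take a version that is smooth in $(\tau,\xi)$, with all derivatives jointly continuous in $(s,\tau,\xi)$ [14, §4.6]. Fix $\delta>0$.

*Step 1: confinement.* Put $m(\tau)=\sup_s|Y^{\tau,0}_s|$. The probability $\pi_k=\mathbb P(m(\tau)>2)$ does not depend on $\tau$ or $\varepsilon$. We first show that $\pi_k\to0$.

Let $L_k$ be the generator of $Y^{\tau,0}$. Let $\zeta$ be a smooth nondecreasing function of the radius, equal to $0$ on $B_1$ and to $1$ off $B_2$. Where $\zeta'>0$, we have $L_k\zeta\downarrow-\infty$. Where $\zeta'=0$, also $\zeta''=0$, so $L_k\zeta=0$. By Itô's formula and Dini's theorem, $\pi_k\le T\sup(L_k\zeta)^+\to0$.

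Let $\dot Y=\partial_\tau Y^{\tau,0}$. In Itô's formula for $|\dot Y|^2$, the only term with a factor $k$ is $-2k\langle\nabla^2V\,\dot Y,\dot Y\rangle\le0$. The Burkholder–Davis–Gundy and Gronwall inequalities give $\mathbb E\sup_s|\dot Y_s|^2\le C$, uniformly in $k$ and $\tau$.

We have $|m'|\le\sup_s|\dot Y_s|$ for almost every $\tau$. If $m(0)\le2$ and $\max m\ge3$, then $\int_0^1|m'|1_{\{m>2\}}d\tau\ge1$. Therefore
$$\mathbb P\big(\max_\tau m\ge3\big)\le\pi_k+(C\pi_k)^{1/2}.$$
Fix $k$ so that this is less than $\delta$.

*Step 2: fixing the endpoint.* Put
$$R^{\tau,\xi}_s=Y^{\tau,\xi}_s-Y^{\tau,0}_s-\varepsilon^{-1}(s-T+\varepsilon)^+\xi .$$
The added drift has total variation $|\xi|$. By Gronwall's inequality, all $(\tau,\xi)$-derivatives of $Y$ are therefore bounded in every $L^p$, uniformly in $\varepsilon$ and in $(\tau,\xi)\in[0,1]\times\bar B_6$.

The process $R$ vanishes before $T-\varepsilon$. After that time it is a sum of Itô and Lebesgue integrals over $[T-\varepsilon,s]$ of smooth functions of $Y^{\tau,\xi}$ and $Y^{\tau,0}$. Hence $R$ and each of its parameter derivatives has supremum over $s$ of order $\sqrt\varepsilon$ in $L^p$. By Sobolev embedding in the parameters, for all small $\varepsilon$ the event
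$$\Omega=\Big\{m<3,\ \ \sup_s|R_s|\le1\ \text{ and }\ \|\partial_\xi R_T\|\le\tfrac12\ \text{ throughout }[0,1]\times\bar B_6\Big\}$$
has probability greater than $1-\delta$.

On $\Omega$, all the paths $Y^{\tau,\xi}$ with $|\xi|\le6$ lie in $B_{10}$. For $y\in B_2$, the map $\xi\mapsto y-Y_T^{\tau,0}-R_T^{\tau,\xi}$ is a contraction of $\bar B_6$ into $B_6$. So the equation $Y_T^{\tau,\xi}=y$ has a unique solution $\xi(\tau,y)\in B_6$, which is $C^1$ by the implicit function theorem. Thus
$$\gamma^{\tau,y}=Y^{\tau,\xi(\tau,y)}$$
is a deformation. The map $\xi\mapsto Y_T^{\tau,\xi}$ is bi-Lipschitz, with Jacobian at most $(3/2)^n$.

*Step 3: almost none of these deformations is exceptional.* By Girsanov's theorem, an exponential density $\mathsf Z^{\tau,\xi}>0$ removes both added drifts. Hence
$$\mathbb E\big[\mathsf Z^{\tau,\xi}\,G(Y^{\tau,\xi});\,Y^{\tau,\xi}\subset B_{10}\big]\le\mu^x(G)<\infty .$$
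By Kolmogorov's criterion, $\log\mathsf Z^{\tau,\xi}$ has a continuous version. So $\mathsf Z$ is almost surely bounded away from $0$ on $[0,1]\times\bar B_6$.

By Fubini's theorem, $\int_0^1\int_{B_6}G(Y^{\tau,\xi})\,d\xi\,d\tau<\infty$ almost surely on $\Omega$. Change variables from $\xi$ to $y$ and use rigidity. Almost surely on $\Omega$,
$$f(\gamma^{0,y})=f(\gamma^{1,y})\quad\text{for almost every }y\in B_2 . \tag{5}$$
The path $\gamma^{1,y}$ is constructed from $w'$ and $y$ alone. So on $\Omega$ the right side of (5) is a measurable function $h(w',y)$.

*Step 4: conclusion.* Let $\xi_0$ be uniform on $B_\varepsilon$ and independent of $(w,w')$, and put $\hat Y=Y^{0,\xi_0}$. Given $(w,w')\in\Omega$, the point $\hat Y_T$ has a density, and $\hat Y=\gamma^{0,\hat Y_T}$ whenever $\hat Y_T\in B_2$. By (5),
$$\mathbb P\big(\hat Y\subset B_1,\ f(\hat Y)\ne h(w',\hat Y_T)\big)\le\delta .$$
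Since $\hat Y$ is independent of $w'$, the same bound holds for some fixed value of $w'$. Call the resulting function $h_0$.

The drift $\xi_0/\varepsilon$ is bounded by $1$ and acts for time $\varepsilon$. For small $\varepsilon$, Girsanov's theorem shows that the laws of $\hat Y$ and $Y^{0,0}$ differ by at most $\delta$ on every event. On paths in $B_1$, the law of $Y^{0,0}$ is $\mu^x$. Hence
$$\mu^x\big(\gamma\subset U,\ f(\gamma)\ne h_0(\gamma_T)\big)\le2\delta .$$
Since $\delta$ is arbitrary, $f$ is a limit in measure on $\{\gamma\subset U\}$ of functions of $\gamma_T$. ∎

**Proof of Proposition 4.** Again assume that $f$ is bounded.

*Resampling.* Let $0\le a<b\le T$, and let $U$ be a cell. Obtain $\gamma'$ from $\gamma$ by resampling $\gamma|_{[a,b]}$ from the Brownian bridge law with the same endpoints. We claim that
$$f(\gamma)=f(\gamma')\ \text{ almost surely on }\{\gamma[a,b]\subset U,\ \gamma'[a,b]\subset U\}. \tag{6}$$
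Represent $\gamma|_{[b,T]}$ as a Borel function of $\gamma_b$ and an independent uniform variable $\omega$. By Fubini's theorem, for almost every $(\gamma|_{[0,a]},\omega)$, $f$ is a rigid function of $\gamma|_{[a,b]}$. Lemma 5 now gives (6).

*Tubes.* Fix a countable base of connected open subsets of $M$. A *tube* is a nonempty set
$$A=\{\gamma\in\mathcal P:\gamma[t_{i-1},t_i]\subset O_i\text{ for }1\le i\le m\},\qquad t_i=iT/m,\quad m\ge2,$$
where the $O_i$ belong to the base and each $O_i\cup O_{i+1}$ lies in a cell. Tubes form a countable open cover of $\mathcal P$, and every path has arbitrarily small tube neighbourhoods.

Under $\mu^x(\cdot\mid A)$, the $m$ pieces of the path are independent given $y_i=\gamma_{t_i}$, $1\le i\le m$. By (6), resampling a piece does not change $f$. So $f$ is almost surely a function of $(y_1,\dots,y_m)$.

Dirichlet heat kernels of connected open sets are positive. Hence the law of this vector is equivalent to volume on $\prod_{i<m}(O_i\cap O_{i+1})\times O_m$. Applying (6) on $[t_{i-1},t_{i+1}]$ shows that, up to null sets, the function does not depend on $y_i$ for any $i<m$. Thus $f=h_A(\gamma_T)$ almost surely on $A$, for some function $h_A$.

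*Gluing.* For almost every $y$, the identities $f=h_A(y)$ on $A$ hold for all tubes, almost surely under the bridge measure on $\mathcal P_y=\{\gamma_T=y\}$. This measure charges every tube that meets $\mathcal P_y$, and hence every nonempty open subset of $\mathcal P_y$. So $h_A(y)=h_{A'}(y)$ whenever $A\cap A'\cap\mathcal P_y\ne\emptyset$.

Therefore $f$ agrees almost surely with a locally constant function on $\mathcal P_y$. Such a function depends only on the homotopy class. So the conditional variance of $f$ given $\tilde\gamma_T$ is zero. ∎

We now return to the three cases of §1.

**Corollary 6.** Let $F^j\in\mathcal C_0$. Suppose that $\mathbb E\int_{I_T}|DF^j|^2ds\to0$ and that $\mathbb E[F^j\mid\mathcal F_T]\to f$ weakly in $L^2(\mu)$. Then $f$ is almost surely a function of $Z_T$.

*Proof.* Define
$$f_j=\mathbb E[F^j\mid\mathcal F_T],\qquad G_j=\mathbb E\big[\|DF^j\|_{L^2(I_T)}\mid\mathcal F_T\big]$$
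at every point of $W_T$, by integrating over the Brownian continuation. Use Mazur's lemma to pass to convex combinations, and then pass to a subsequence. We may thus assume that $f_j\to f$ almost surely and that $G=\sum G_j$ is integrable. Take the version $f=\limsup f_j$.

A deformation fixing the ends of $\gamma|_{I_T}$ does not change the law of the continuation. Along such a deformation,
$$|f_j(\gamma^1)-f_j(\gamma^0)|\le\sup_\tau\|\partial_\tau\gamma^\tau\|_{L^2(I_T)}\int_0^1G_j(\gamma^\tau)\,d\tau .$$
So $f(\gamma^0)=f(\gamma^1)$ whenever $\int_0^1G(\gamma^\tau)d\tau<\infty$.

In (H), apply Proposition 4. In (P), apply it to the folded path $s\mapsto(\gamma_{-s},\gamma_s)$ in $M\times M$.

In (F), symmetry of the heat kernel shows that $\gamma|_{[-T,T]}$ has density $\varrho(\gamma_0)$ with respect to Brownian motion started at time $-T$ from the volume measure. The factor $\varrho(\gamma_0^\tau)$ is bounded away from $0$ along each deformation. So Proposition 4 applies for almost every value of $\gamma_{-T}$, with $\varrho(\gamma_0)G$ in place of $G$. ∎

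## 4. Proof of Theorem B

Suppose that $\mathcal E(F)=0$, and approximate $F$ in $\mathcal D$ by elements of $\mathcal C_0$. By Corollary 6, $\mathbb E[F\mid\mathcal F_T]$ is a function of $Z_T$ for each $T$. Letting $T\to\infty$ shows that $F$ is $\mathcal T$-measurable up to a null set.

Conversely, let $F$ be bounded and $\mathcal T$-measurable. By the Markov property,
$$N_t:=\mathbb E[F\mid\mathcal F_t]=u(t,Z_t),\qquad u(t,\cdot)=P_{S-t}u(S,\cdot)\quad(0<t<S). \tag{7}$$
Since $Z_t$ has a positive density, $u$ can be chosen to be a bounded smooth solution of $\partial_tu+\frac12\Delta u=0$. The functions $\int_T^{T+1}N_t\,dt$ converge to $F$ in $L^2$. By Lemma 3 they lie in $\mathcal D$ and their energies tend to $0$. Hence $F\in\mathcal D$ and $\mathcal E(F)=0$.

The kernel of $\mathcal E$ is closed in $L^2$, so it equals $L^2(\mathcal T)$. The convergence of $\mathsf T_t$ follows from the spectral theorem.

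*Item 1.* A bounded solution $u$ gives a bounded martingale $u(t,Z_t)$ with a $\mathcal T$-measurable limit, and this limit determines $u$. Together with (7), this proves item 1.

*Item 2.* We use the Harnack argument for the equality of the tail and invariant $\sigma$-fields; compare [16]. Let $u$ correspond by (7) to $1_A$, with $A\in\mathcal T$. Suppose that another solution $u'$ satisfies
$$0\le u'\le Cu,\qquad 0\le1-u'\le C(1-u). \tag{8}$$
Then $u'(t,Z_t)\to1_A$, and so $u'=u$.

On a complete manifold with Ricci curvature bounded below, the Li–Yau Harnack inequality [15] gives $P_1g\le C_hP_{1+h}g$ for all $h>0$ and all bounded $g\ge0$. Hence
$$u(t+h,\cdot)=P_1u(t+h+1,\cdot)\le C_h\,u(t,\cdot),$$
and likewise for $1-u$. So $u'=u(\cdot+h,\cdot)$ satisfies (8). Thus $u$ is independent of time, and therefore harmonic. If all bounded harmonic functions on $\tilde M$ are constant, then $A$ is trivial. The converse follows from item 1.

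*Item 3.* This is a form of the double ergodicity of the Poisson boundary [17], and we include the argument. Changing $\varrho$ does not change null sets. We may therefore assume that $\varrho$ is constant, so that $\gamma$ is stationary.

Take $A$ and $u$ as in item 2. The argument there shows that $u$ is independent of time. Lift it to $\tilde M\times\tilde M$. Then
$$u':=(1\otimes P_h)u=(P_1\otimes P_{1+h})u\le C_h(P_{1+h}\otimes P_{1+h})u=C_hu,$$
and likewise for $1-u$. The function $u'$ descends to a harmonic function on $Q$, so (8) gives $u'=u$. The same holds in the first variable. Consequently
$$\mu\big(A\mid\gamma|_{[-s,t]}\big)=u(\tilde\gamma_{-s},\tilde\gamma_t)\qquad\text{for all }s,t>0 .$$
So $1_A=\lim_{t\to\infty}u(\tilde\gamma_{h-t},\tilde\gamma_{h+t})$ almost surely, for every $h\in\mathbb R$. This says that $A$ is shift invariant. Stationary Brownian motion on a compact connected manifold is ergodic, so $\mu(A)\in\{0,1\}$. ∎

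## 5. Proof of Theorem A

### 5.1 Part (a) on the half-line

Assume that $\tilde M$ is compact. We prove (1) for $\mu^x$, uniformly in $x$. It suffices to take $F\in\mathcal C_0$. Write $\mathbb E_x$ for expectation under $\mu^x$, and $\mathbb E^s$ for conditional expectation given $\mathcal F_s$.

Identify the tangent spaces along $\gamma$ with $T_xM$ by stochastic parallel transport, and let $\beta$ be the anti-development of $\gamma$. Define $\Theta_{s,t}$ by
$$\partial_t\Theta_{s,t}=-\tfrac12\Theta_{s,t}\operatorname{Ric}_{\gamma_t},\qquad \Theta_{s,s}=\mathrm{Id}.$$
There is a constant $c$ such that $\|\Theta_{s,t}\|\le c$ for $0\le t-s\le1$.

We use the Clark–Ocone formula and the formula for the derivative in the starting point. Both hold on every compact manifold; see [18], [3] and [1, §4.1.1, §4.2]. They state that
$$F=\mathbb E_xF+\int_0^\infty\langle H_s,d\beta_s\rangle,\qquad \nabla_x\mathbb E_xF=H_0,\qquad H_s:=\mathbb E^s\int_s^\infty\Theta_{s,r}DF(r)\,dr . \tag{9}$$
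For $s\le t$ it follows that
$$H_s=\mathbb E^s\Big[\Theta_{s,t}H_t+\int_s^t\Theta_{s,r}DF(r)\,dr\Big]. \tag{10}$$
Take $s=0$, average over $t\in[0,1]$, and use Itô's isometry. This gives the Bismut formula
$$\nabla_x\mathbb E_xF=\mathbb E_x[F\,\Xi]+\mathbb E_x\int_0^1(1-r)\Theta_{0,r}DF(r)\,dr,\qquad \Xi=\int_0^1\Theta_{0,t}\,d\beta_t . \tag{11}$$
The weight $\Xi$ is $\mathcal F_1$-measurable and centred, and $\mathbb E_x|\Xi|^2\le nc^2$.

*Step 1: the weight is nearly orthogonal to functions of $Z_T$.* There are $C_0,\lambda>0$ such that, for all $x$, all $T\ge2$ and all $g\in L^2(\tilde M)$,
$$|\mathbb E_x[g(Z_T)\,\Xi]|\le C_0e^{-\lambda T}\|g(Z_T)\|_2 . \tag{12}$$
Indeed, let $\bar g$ be the mean of $g$ on $\tilde M$. The left side equals $|\mathbb E_x[(P_{T-1}g(Z_1)-\bar g)\,\Xi]|$. Now use the spectral gap $\lambda$ of $-\frac12\Delta$ on the compact manifold $\tilde M$. Use also that its heat kernel is bounded above and below by positive constants, uniformly for times at least $1$.

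*Step 2: a gradient estimate with a small error.* Put $\varepsilon_T=2C_0e^{-\lambda T}$. Fix $T\ge2$ so large that
$$6c^2\,T\varepsilon_T^2\le\tfrac14. \tag{13}$$
We claim that for each $x$ there is an integer $N$ such that
$$|\nabla_x\mathbb E_xF|\le\varepsilon_T\operatorname{Var}_x(\mathbb E^TF)^{1/2}+N\Big(\mathbb E_x\int_0^T|DF|^2ds\Big)^{1/2}\qquad\text{for all }F\in\mathcal C_0. \tag{14}$$

By (11), it suffices to prove this with $|\mathbb E_x[F\Xi]|$ on the left. Suppose that this fails. Then there are centred $F^j\in\mathcal C_0$ with
$$|\mathbb E_x[F^j\Xi]|=1,\qquad \|\mathbb E^TF^j\|_2\le\varepsilon_T^{-1},\qquad \mathbb E_x\int_0^T|DF^j|^2ds\le j^{-2}.$$
Along a subsequence, $\mathbb E^TF^j$ converges weakly to some $f$ with $\|f\|_2\le\varepsilon_T^{-1}$. Since $\Xi$ is $\mathcal F_T$-measurable, $|\mathbb E_x[f\Xi]|=1$. By Corollary 6, $f$ is a function of $Z_T$. Then (12) gives $|\mathbb E_x[f\Xi]|\le\frac12$, a contradiction.

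*Step 3: most starting points share a constant.* Let $S_N$ be the set of $x$ for which (14) holds. For fixed $F$, each term in (14) is continuous in $x$, because horizontal Brownian motion depends continuously on its initial frame. So $S_N$ is closed. By Step 2, $S_N\uparrow M$. The heat kernel at time $1$ is bounded, so
$$\delta_N:=\sup_x\mu^x(\gamma_1\notin S_N)\longrightarrow0 .$$
Fix $N$ with $3c^2\delta_N\le\frac14$.

*Step 4: absorption.* Given $\mathcal F_t$, the function $F$ is an element of $\mathcal C_0$ evaluated on the shifted path $\gamma_{t+\cdot}$. By the Markov property, (9) and (14), on the event $\{\gamma_t\in S_N\}$ we have
$$|H_t|^2\le2\varepsilon_T^2\,\mathbb E^t\int_t^{t+T}|H_r|^2dr+2N^2\,\mathbb E^t\int_t^{t+T}|DF(r)|^2dr. \tag{15}$$
Apply (10) with $t=s+1$, and split according to whether $\gamma_{s+1}\in S_N$. The Cauchy–Schwarz inequality gives
$$|H_s|^2\le3c^2\,\mathbb E^s\Big[|H_{s+1}|^21_{S_N}(\gamma_{s+1})+\delta_N|H_{s+1}|^2+\int_s^{s+1}|DF(r)|^2dr\Big].$$

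Insert (15), take expectations, and integrate over $s\ge0$. Since $\int_0^\infty\mathbb E_x|H_s|^2ds=\operatorname{Var}_xF<\infty$, we obtain
$$\operatorname{Var}_xF\le3c^2\big(2T\varepsilon_T^2+\delta_N\big)\operatorname{Var}_xF+3c^2\big(2TN^2+1\big)\,\mathbb E_x\|DF\|^2 .$$
By (13) and the choice of $N$, the first coefficient is at most $\frac12$. Absorbing that term and then using (11), we find a constant $C_1$ such that
$$\operatorname{Var}_xF+|\nabla_x\mathbb E_xF|^2\le C_1\,\mathbb E_x\|DF\|^2\qquad\text{for all }x\in M,\ F\in\mathcal C_0 . \tag{16}$$
This proves (a) in case (H).

### 5.2 Part (a) on the line

Under $\mu^x_{\mathbb R}$, the folded path $(\gamma_{-s},\gamma_s)$ is a Brownian motion from $(x,x)$ in $M\times M$. This manifold is compact with finite fundamental group. Folding sends elements of $\mathcal C_0$ to elements of the corresponding class for $M\times M$, and it preserves $\|DF\|$.

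Put $q(x)=\mu^x_{\mathbb R}(F)$. Applying (16) to $M\times M$ gives
$$\operatorname{Var}_{\mu^x_{\mathbb R}}F+|\nabla q(x)|^2\le C_2\,\mu^x_{\mathbb R}\big(\|DF\|^2\big).$$
This proves case (P). In case (F),
$$\operatorname{Var}_\mu F=\int\operatorname{Var}_{\mu^x_{\mathbb R}}F\;\nu(dx)+\operatorname{Var}_\nu q .$$
The measure $\nu$ satisfies a Poincaré inequality on $M$, because $\varrho$ is bounded above and below by positive constants. This proves case (F). ∎

### 5.3 Part (b)

Now let $M$ be arbitrary, and assume (1). Put $L=\sqrt{C/2}$. Let $g$ be measurable on $Q$ with $|g|\le1$. For $0<t<S$, put $N_t=P_{S-t}g(Z_t)$ and $v(t)=\operatorname{Var}N_t$.

If $t+L<S$, the function $F=L^{-1}\int_t^{t+L}N_r\,dr$ satisfies $\mathbb E[F\mid\mathcal F_t]=N_t$. By (1) and Lemma 3,
$$v(t)\le\operatorname{Var}F\le v(t+L)-v(t).$$
So $v(t)\le\frac12v(t+L)$. Since $v\le1$, iteration gives constants $a,C'>0$, independent of $g$, such that
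$$\operatorname{Var}\big(P_Sg(Z_1)\big)\le C'e^{-2aS}\qquad\text{for all }S>0 .$$

Let $\varphi\in C_c^\infty(Q)$ be a probability density. The density of $Z_1$ is bounded away from $0$ on the support of $\varphi$, and $\int\Delta\varphi=0$. Hence
$$\Big|\frac d{dS}\int g\,P_S\varphi\Big|=\frac12\Big|\int\Delta\varphi\,\big(P_Sg-\mathbb E\,P_Sg(Z_1)\big)\Big|\le C''e^{-aS},$$
uniformly in $g$.

Thus $P_S\varphi$ converges in $L^1(Q)$ to an invariant probability density $\varphi_\infty\le\|\varphi\|_\infty$. This density lies in $L^2$ and is fixed by the heat semigroup, so its gradient vanishes. Since $Q$ is connected, $\varphi_\infty$ is constant, and therefore $\operatorname{vol}Q<\infty$.

In each of the three cases, $Q$ covers $M$ or $M\times M$ with at least $|\pi_1(M)|$ sheets. This proves (b). ∎

## 6. Proof of Theorem D

The test functions force the string to wind quickly around the flat tube.

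Use coordinates $(\vartheta,y)$ on the tube, where $\vartheta$ is arc length on the circle and $|y|<r$. Let $h:M\to[0,1]$ be smooth and depend only on $y$ in the tube. Require $h=0$ for $|y|\le r/4$, and $h=1$ for $|y|\ge r/2$ and outside the tube.

Let $L$ be a positive integer and $J=[1,1+2L]$. Let $\Psi_h$ be the functional (3), formed on $J$ with $h\circ\gamma$ in place of $\gamma$. Put
$$\psi=\chi\Big(\delta^{-1}\Big(\Psi_h+\int_Jh(\gamma_s)\,ds\Big)\Big).$$
The proof of Lemma 1 shows that $\psi\in\mathcal D$. By (4), for small $\delta$ both $\psi$ and $D\psi$ vanish off the closed set $\{\sup_Jh(\gamma_s)\le\frac12\}$. Paths in this set stay in the tube during $J$. On such paths, $\psi$ and $\|D\psi\|$ depend only on the $y$-component. Also $\psi=1$ with positive probability.

For a path in the tube, lift $\vartheta$ to $\mathbb R$ and put
$$\ell=\int_{1+L}^{1+2L}\vartheta_s\,ds-\int_1^{1+L}\vartheta_s\,ds .$$
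This does not depend on the lift. We have $\|D\ell\|^2=2L$, and $D\ell$ is orthogonal to $D\psi$.

Let $\mu_*$ be the law of stationary Brownian motion on $M$. Under $\mu_*$, conditionally on staying in the tube during $J$, the increments of $\vartheta$ form a Brownian motion independent of $y$. So $\ell$ is a centred Gaussian variable with variance $2L^3/3$, independent of $y$.

On $\sigma(\gamma|_J)$ we have $c^{-1}\mu_*\le\mu\le c\mu_*$, with $c$ independent of $L$. This holds because the density of $\gamma_1$ is bounded above and below by positive constants. By Lemma 2, for every $v>0$,
$$F_v=\psi\exp\big(v\ell/2-v^2L^3/6\big)\in\mathcal D .$$
With $a=\mu_*(\psi^2)>0$, Gaussian integration gives
$$\operatorname{Ent}_{\mu_*}(F_v^2)=\operatorname{Ent}_{\mu_*}(\psi^2)+\frac{av^2L^3}3,\qquad \mu_*\big(\|DF_v\|^2\big)=\mu_*\big(\|D\psi\|^2\big)+\frac{av^2L}2 .$$

The Holley–Stroock comparison gives $\operatorname{Ent}_{\mu_*}(F_v^2)\le c\operatorname{Ent}_\mu(F_v^2)$. Indeed, $\operatorname{Ent}(g)=\inf_{t>0}\mathbb E[g\log(g/t)-g+t]$, and the integrand is nonnegative.

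Suppose that $\operatorname{Ent}_\mu(F^2)\le C\mathcal E(F)$ on $\mathcal D$. Apply this to $F_v$ and let $v\to\infty$. We obtain $4L^2/3\le c^2C$ for every $L$, which is impossible. ∎
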